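# The Ehrhart series of an alcoved polytope by a single translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bullock and Jiang expressed the Ehrhart series of an alcoved polytope through breadth-first search on its alcoves. Their proof shells a subcomplex of the affine Coxeter complex. We give a direct proof of about one page. We translate the lattice by one short vector, and the signs of that vector's coordinates determine both the lattice-point count and the search order. We also determine exactly which lattices the formula holds for.

## 1. The theorem

Let $\Phi$ be an irreducible crystallographic root system in a Euclidean space $V$ of dimension $n$. Let $\omega_1,\dots,\omega_n$ be the fundamental coweights and $\Lambda=\bigoplus_i\mathbb Z\omega_i$ the coweight lattice. Let $Q^\vee\subseteq\Lambda$ be the coroot lattice, and let $a_1,\dots,a_n$ be the coefficients of the highest root. Put $\omega_0=0$, $a_0=1$ and $v_i=\omega_i/a_i$.

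The *walls* are the hyperplanes $(x,\alpha)=k$ with $\alpha\in\Phi$ and $k\in\mathbb Z$. The *alcoves* are the closures of the regions that the walls cut out. We use only their textbook description [Hu, Ch. 4]:

- The simplex $A_\circ=\operatorname{conv}(v_0,\dots,v_n)$ is an alcove.
- The group $W_{\rm aff}$ generated by the reflections in the walls acts simply transitively on the alcoves. Its elements are the maps $x\mapsto\bar wx+\gamma$, with $\bar w$ in the Weyl group and $\gamma\in Q^\vee$.

For $A=wA_\circ$, put $v_i^A=wv_i$. The *$i$-th facet* of $A$ is the one opposite $v_i^A$. Let $A^i$ be the mirror image of $A$ in this facet, which is then also the $i$-th facet of $A^i$.

Fix a lattice $L\subset V$ whose rational span contains all the $v_i$. Let $\ell_i$ be the least positive integer with $\ell_iv_i\in L$. The main case is $L=\Lambda$, where $\ell_i=a_i$.

An *alcoved polytope* is a convex polytope $P$ that is a union of alcoves. (Section 5 treats the lower-dimensional case.) Its Ehrhart series is
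$$\operatorname{Ehr}_L(P,z)=\sum_{t\ge0}|tP\cap L|\,z^t .$$

The graph $\Gamma_P$ has the alcoves in $P$ as its vertices. It has an edge of weight $\ell_i$ between $A$ and $A^i$ whenever both lie in $P$. Fix any alcove $R\subseteq P$, and let $d(A)$ be the distance from $R$ to $A$ in $\Gamma_P$. A *predecessor* of $A$ is a neighbour $B$ with $d(B)=d(A)-1$. Let $\operatorname{wt}(A)$ be the total weight of the edges joining $A$ to its predecessors.

This is the statistic of [BJ]. In the breadth-first search order used there, $B\preceq A$ means that $B$ lies on a shortest path from $R$ to $A$. The elements covered by $A$ are therefore exactly its predecessors.

Finally, in $V\times\mathbb R$ put
$$M=L\times\mathbb Z,\qquad u_i^A=\ell_i\,(v_i^A,1),$$
and consider the following condition.

> **(U)** For every alcove $A$, the vectors $u_0^A,\dots,u_n^A$ form a $\mathbb Z$-basis of $M$.

**Theorem 1** (Bullock–Jiang [BJ, Theorem 5.4]). *Let $L$ be the coweight lattice, or any other lattice satisfying* (U). *For every alcoved polytope $P$ and every alcove $R\subseteq P$,*
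$$\operatorname{Ehr}_L(P,z)=\frac{\sum_{A\subseteq P}z^{\operatorname{wt}(A)}}{\prod_{i=0}^n(1-z^{\ell_i})}.\tag{1}$$

In [BJ] the lattice is written $\mathbb Z^n$ and the coordinates are not specified. In all the examples there, it is the coweight lattice. Some hypothesis on the lattice is needed, because (1) fails for $D_4$ in its usual coordinates (Section 4). The next result shows that assuming (U) loses nothing.

**Theorem 2.** *If $L$ does not satisfy* (U), *then* (1) *fails for some $P$ consisting of a single alcove.*

## 2. Previous work and what is new

The only proof of Theorem 1 for all root systems that I know of is the one in [BJ]. It imports three results:

- Björner's theorem that linear extensions of weak order shell the Coxeter complex [Bj];
- the equivalence of convexity in $V$ with convexity in $W_{\rm aff}$ [LP];
- Stanley's formula for unimodular rational simplices [St].

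It then restricts the shelling to $P$, builds a partition into half-open alcoves by induction, and counts each piece by inclusion–exclusion.

Some special cases have separate treatments. In type $A$, shellings were given by Benedetti, Knauer and Valencia-Porras [BKV], and by Jiang [Ji] for positroid polytopes. In all types, Yoshinaga [Yo, §§2.4, 3.2] partitioned the half-open fundamental parallelepiped into half-open alcoves by a small perturbation, and counted their lattice points.

**What is new** is the proof of Theorem 1 in Section 3, together with Theorem 2. The proof uses no shelling, Coxeter complex, weak order, reduced words or inclusion–exclusion, and it quotes no result of Ehrhart theory.

Its two ideas have known sources. Shifting a cone so that no lattice point lies on a dividing wall is the "irrational decomposition" of Beck and Sottile [BS]. It is closely related to the half-open decompositions of Köppe and Verdoolaege [KV] and to Yoshinaga's perturbation. Measuring the distance between chambers by counting separating walls is classical [Hu, Ch. 4].

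One could also assemble a proof from four quoted results: the decomposition theorem of [KV], the count in [Yo], the classical distance formula, and the convexity theorem of [LP]. None of them is needed below. Once the shift points into the starting alcove, the single equivalence (2) replaces the first two, and the sign rule (4) leads directly to what is needed from the other two.

## 3. Proof of Theorem 1

**The coweight lattice satisfies (U).** For $L=\Lambda$, the vectors $u_i^{A_\circ}$ are $(0,1),(\omega_1,a_1),\dots,(\omega_n,a_n)$, which form a basis of $\Lambda\times\mathbb Z$. If $w(x)=\bar wx+\gamma$, then $(x,t)\mapsto(\bar wx+t\gamma,\,t)$ is an automorphism of $\Lambda\times\mathbb Z$ sending $u_i^{A_\circ}$ to $u_i^{wA_\circ}$. From now on we assume only (U).

**Notation.** For $y\in V\times\mathbb R$, write $y=\sum_iy_i^Au_i^A$. The last coordinate of $y$ is its *height*, $h(y)=\sum_i\ell_iy_i^A$. For $S\subseteq V$, let $\widehat S=\{(tx,t):x\in S,\ t\ge0\}$. Then
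$$\widehat A=\{y: y_i^A\ge0\text{ for all }i\},\qquad \operatorname{Ehr}_L(P,z)=\sum_{m\in\widehat P\cap M}z^{h(m)}.$$

Choose a point $p$ in the interior of $R$. Put $q=\varepsilon(p,1)$, with $\varepsilon>0$ so small that $|q_i^A|<1$ for all $i$ and all of the finitely many $A\subseteq P$. Define
$$D(A)=\{i:q_i^A<0\}.$$
Up to a positive factor, $q_i^A$ is the $i$-th barycentric coordinate of $p$ with respect to $A$. It is nonzero because $p$ lies on no wall. It is negative exactly when the wall through the $i$-th facet separates $p$ from the interior of $A$.

**Step 1: the signs count the lattice points.** Let $m\in M$ and $A\subseteq P$. The $m_i^A$ are integers and $0<|q_i^A|<1$, so
$$m+q\in\widehat A\iff m_i^A\ge1\text{ for }i\in D(A)\ \text{ and }\ m_i^A\ge0\text{ for }i\notin D(A).\tag{2}$$

If these conditions hold, then $m\in\widehat A\subseteq\widehat P$. Moreover, $m+q$ has no zero coordinate, so it is interior to $\widehat A$, and hence $m$ determines $A$. Conversely, if $m\in\widehat P$, then $m+q\in\widehat P$ because a convex cone is closed under addition. So the conditions hold for some $A\subseteq P$.

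Thus the solution sets of (2) partition $\widehat P\cap M$. Summing a geometric series in each coordinate $m_i^A$ gives
$$\operatorname{Ehr}_L(P,z)=\sum_{A\subseteq P}\frac{\prod_{i\in D(A)}z^{\ell_i}}{\prod_{i=0}^n(1-z^{\ell_i})}.\tag{3}$$

**Step 2: the signs give the predecessors.** Let $s(A)$ be the number of walls separating $p$ from the interior of $A$. A wall separates the interiors of $A$ and $A^i$ if and only if it contains their common facet. Hence
$$s(A^i)=\begin{cases}s(A)-1&\text{if }i\in D(A),\\ s(A)+1&\text{if }i\notin D(A).\end{cases}\tag{4}$$

Let $A\subseteq P$. If $i\in D(A)$, then $A^i\subseteq P$, because the segment from the centroid of the $i$-th facet to $p$ lies in $P$ and enters the interior of $A^i$. If $A\neq R$, then $p\notin A$, so $D(A)\ne\emptyset$.

We can therefore walk from $A$ in $\Gamma_P$, lowering $s$ by one at each step, until we reach $R$. Since $s(R)=0$, this takes $s(A)$ steps, and by (4) no path is shorter. So $d=s$, and the predecessors of $A$ are exactly the $A^i$ with $i\in D(A)$.

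Hence $\operatorname{wt}(A)=\sum_{i\in D(A)}\ell_i$, and (3) is (1). ∎

## 4. The lattice hypothesis is necessary

This section is not used in the proof of Theorem 1.

**Two examples.** Take $L=\mathbb Z^n$ in the usual coordinates.

For $C_n$ we have $L=Q^\vee\ne\Lambda$. The vectors $u_i^{A_\circ}$ are $(0,1)$ and $(e_1+\dots+e_i,\,2)$ for $1\le i\le n$. They form a basis of $M$, and the maps $(x,t)\mapsto(\bar wx+t\gamma,t)$ preserve $M$. So (U) holds and Theorem 1 applies.

For $D_4$, the fundamental alcove is given by $x_1\ge x_2\ge x_3\ge|x_4|$ and $x_1+x_2\le1$. Its vertices are
$$0,\quad(1,0,0,0),\quad\tfrac12(1,1,0,0),\quad\tfrac12(1,1,1,\pm1),$$
so the $\ell_i$ are $1,1,2,2,2$. Formula (1) predicts six lattice points in $2A_\circ$, but there are seven:
$$0,\quad(1,0,0,0),\quad(2,0,0,0),\quad(1,1,0,0),\quad(1,1,1,0),\quad(1,1,1,\pm1).$$
This also shows that [BJ, Lemma 3.2] needs the unimodularity hypothesis of the theorem of Stanley from which it is derived.

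**Proof of Theorem 2.** Suppose that (1) holds for each single alcove. Then every alcove has Ehrhart series $G(z)=\prod_i(1-z^{\ell_i})^{-1}$. Call $A$ *good* if the $u_i^A$ form a basis of $M$. We show that every alcove is good.

The vectors $u_i^{A_\circ}$ lie in $M$ by the definition of $\ell_i$. Their nonnegative integer combinations already contribute $G(z)$, so these are all the points of $\widehat{A_\circ}\cap M$. Any point of $M$ can be moved into $\widehat{A_\circ}$ by adding a large integer multiple of $\sum_iu_i^{A_\circ}$. So these vectors generate $M$, and $A_\circ$ is good.

Now let $A$ be good and $B=A^i$. We have $u_j^B=u_j^A$ for $j\ne i$. The sum $u_i^A+u_i^B$ lies in the real span of these vectors, because the midpoint of $v_i^A$ and $v_i^B$ lies on the common wall. Hence $y_i^B=-y_i^A$ for every $y$.

The cones $\widehat A$ and $\widehat B$ contain equally many points of $M$ of height $\ell_i$. They therefore contain equally many such points off their common facet. Since $u_i^A$ is such a point of $\widehat A$, there is an $m\in\widehat B\cap M$ with $h(m)=\ell_i$ and $m_i^B>0$.

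The number $m_i^B=-m_i^A$ is an integer, so it is at least $1$. The equation $\sum_j\ell_jm_j^B=\ell_i$ has nonnegative terms, so it forces $m=u_i^B$. Thus $u_i^B$ lies in $M$, and its $i$-th coordinate in the basis $(u_j^A)_j$ is $-1$. Replacing $u_i^A$ by $u_i^B$ therefore gives another basis, and $B$ is good.

Every alcove is joined to $A_\circ$ by a chain of adjacent alcoves, so (U) holds. ∎

## 5. Two extensions by the same argument

**Lower-dimensional polytopes.** Assume (U), and let $P$ be a $k$-dimensional convex polytope that is a union of faces of alcoves. The walls induce a hyperplane arrangement on the affine hull of $P$. The $k$-faces $F\subseteq P$ of alcoves are closed regions of this arrangement, and they cover $P$.

For a vertex $v=v_i^A$, put $\ell(v)=\ell_i$. By (U), this is the least positive integer with $\ell(v)v\in L$, so it depends only on $v$. As $v$ runs over the vertices of $F$, the vectors $\ell(v)(v,1)$ are part of a basis of $M$. They therefore form a basis of $M\cap\operatorname{span}\widehat P$.

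Steps 1 and 2 now apply unchanged to the induced arrangement, starting from any $k$-face in $P$. They give
$$\operatorname{Ehr}_L(P,z)=\sum_F\frac{z^{\operatorname{wt}(F)}}{\prod_{v\text{ a vertex of }F}(1-z^{\ell(v)})}.$$
Here $\operatorname{wt}(F)$ is the sum of $\ell(v)$ over the vertices of $F$ whose opposite facet is shared with a predecessor.

**All lattices between $Q^\vee$ and $\Lambda$.** Let $Q^\vee\subseteq L\subseteq\Lambda$, without assuming (U), and let $P$ be full-dimensional. Apply Step 1 to $\Lambda$. The $V$-component of $u_i^A$ is $\bar w\omega_i+a_i\gamma$, which is congruent to $\omega_i$ modulo $Q^\vee$.

Give the point $(\lambda,t)$ the weight $\chi(\lambda)z^t$, where $\chi$ is a character of $\Lambda/L$. This replaces $z^{a_i}$ by $\chi(\omega_i)z^{a_i}$ in (3). Averaging over $\chi$ selects the points with $\lambda\in L$, so
$$\operatorname{Ehr}_L(P,z)=\frac1{|\Lambda/L|}\sum_\chi\sum_{A\subseteq P}\frac{\prod_{i\in D(A)}\chi(\omega_i)z^{a_i}}{\prod_{i=0}^n\bigl(1-\chi(\omega_i)z^{a_i}\bigr)}.$$
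By Step 2, $D(A)$ is the set of $i$ for which $A^i$ is a predecessor of $A$. For the $D_4$ example this gives the correct series,
$$\frac{1+z^2}{(1-z)^2(1-z^2)^3}=1+2z+7z^2+\cdots.$$

## References

- **[BS]** M. Beck and F. Sottile, *Irrational proofs for three theorems of Stanley*, European J. Combin. 28 (2007); arXiv:math/0501359.
- **[BKV]** C. Benedetti, K. Knauer and J. Valencia-Porras, *On lattice path matroid polytopes: alcoved triangulations and snake decompositions*, preprint (2023), Proposition 2.5, as cited in [Ji].
- **[Bj]** A. Björner, *Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings*, Adv. Math. 52 (1984).
- **[BJ]** E. Bullock and Y. Jiang, *The Ehrhart series of alcoved polytopes*, arXiv:2412.02787. Extended abstract in the proceedings of FPSAC 2026, Article 49.
- **[Hu]** J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
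- **[Ji]** Y. Jiang, *The Ehrhart $h^*$-polynomials of positroid polytopes*, arXiv:2410.01743.
- **[KV]** M. Köppe and S. Verdoolaege, *Computing parametric rational generating functions with a primal Barvinok algorithm*, Electron. J. Combin. 15 (2008); arXiv:0705.3651.
- **[LP]** T. Lam and A. Postnikov, *Alcoved polytopes II*, Progr. Math. 326 (2018), 253–272; arXiv:1202.4015.
- **[St]** R. P. Stanley, *Decompositions of rational convex polytopes*, Ann. Discrete Math. 6 (1980).
- **[Yo]** M. Yoshinaga, *Worpitzky partitions for root systems and characteristic quasi-polynomials*, Tohoku Math. J. 70 (2018); arXiv:1501.04955.
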